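\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Soc}{\operatorname{Soc}}

\begin{document}
\title{Rational homology spheres and the $g$-theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Stanley--Reisner ring of a rational homology sphere need not have the weak
Lefschetz property. We show that, below the middle degree, the failure is
computed exactly by a subcomplex defined through the mod $2$ homology of the
links. This gives the $g$-theorem for Gorenstein* complexes over an arbitrary
field whose mod $2$ singularities are sparse. Among these complexes the
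boundaries of linear balls are characterized by their multiplicity. The problem
for all Gorenstein* complexes is not settled.
\end{abstract}

\section*{Introduction}
Whether the $h$-vector of a Gorenstein Stanley--Reisner ring is unimodal is a
basic question of combinatorial commutative algebra. We begin by saying what is
being asked.

Let $\Delta$ be a simplicial complex of dimension $d-1$ on $[n]$ with $h$-vector
$(h_0,\ldots,h_d)$. Put $g_0=1$ and $g_i=h_i-h_{i-1}$. Suppose that $\Delta$ is
Gorenstein* over a field $K$, that is, a $K$-homology sphere. The
$g$-conjecture in this generality (see \cite[Chapter II]{St}) says that
\[
(g_0,g_1,\ldots,g_{\lfloor d/2\rfloor})
\]
is an $M$-sequence, that is, the Hilbert function of a standard graded algebra.
When this holds we say that $\Delta$ \emph{satisfies the $g$-theorem}. Its
$h$-vector is then unimodal.

Hibi and Singla \cite{HS} assumed unimodality in order to prove the multiplicity
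conjecture for the boundaries of certain balls, and they verified it for linear
balls. The multiplicity conjecture has since been proved \cite{BS,ES}. The
$g$-theorem is known for $\FF_2$-homology spheres; see
\cite{Ad,PP,APP,KX}. For other fields one has to treat rational homology spheres.
Here Adiprasito and Hakavuori \cite{AH} recently found a $6$-dimensional example
without the weak Lefschetz property. Their example does not contradict the
numerical statement, but it shows that the usual method of proof is not
available in general.

The present article neither proves nor disproves the numerical statement for
all rational homology spheres. What we obtain is a partial answer, which locates
the obstruction. For $1\le j\le d/2$ we define a subcomplex $\Gamma_j$ of
$\Delta$ by a condition on the mod $2$ homology of the links of dimension
$2j-2$. The kernel of a generic Lefschetz map in degree $j$ can be computed on
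$\Gamma_j$ alone (Theorem \ref{main}).

A nonzero kernel forces the singular faces to form a dense configuration. Hence
$(g_0,\ldots,g_j)$ is an $M$-sequence under each of three sparseness conditions
(Theorem \ref{sparse}). The $g$-theorem follows, for example, for every
even-dimensional Gorenstein* complex whose singular edges form a planar graph
(Corollary \ref{full}).

Finally we return to the multiplicity. For these complexes the lower estimate
used in \cite{HS} holds over every field, and equality characterizes the
boundaries of linear balls (Theorem \ref{mult}).

The method is elementary once the theorems in characteristic $2$ are granted.
Deducing Lefschetz properties from those of the links is an idea of Swartz
\cite{Sw}; see also \cite{AY}. Bounds that depend only on the dimension of the
singular locus can be obtained by iterating his argument. The addition made here
is the exact description of the kernel, which allows links that fail the
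Lefschetz property and singular loci of large dimension.

\section{The Lefschetz kernel}
A complex is a \emph{$K$-homology sphere} if the link of every face, including
the empty face, has the homology over $K$ of a sphere of the dimension of that
link. A pure complex is a \emph{$K$-homology manifold} if this holds for all
nonempty faces. Passing from $K$ to $\QQ$ preserves Euler characteristics and
does not increase Betti numbers. So every $K$-homology sphere is a
$\QQ$-homology sphere, and it suffices to study the latter.

Let $k$ be $\QQ$ or $\FF_2$, and let $F=k(a_{iv})$, where the $a_{iv}$ are
indeterminates. For a complex $\Gamma$ and an integer $N\ge0$, set
\[
G_k^N(\Gamma)=F[\Gamma]/(\theta_1,\ldots,\theta_N),
\qquad \theta_i=\sum_v a_{iv}x_v .
\]
We omit the subscript when $k=\QQ$, and we write $x_\rho=\prod_{v\in\rho}x_v$.
These algebras have the following properties.
\begin{enumerate}
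\item[(P1)] If $G^N(\Gamma)_i=0$, then $G^{N'}(\Gamma')_{i'}=0$ for all
$N'\ge N$, all $i'\ge i$ and all subcomplexes $\Gamma'\subset\Gamma$. The space
$G^N(\Gamma)_i$ depends only on the faces with at most $i$ vertices.
\item[(P2)] If $G^N_{\FF_2}(\Gamma)_i=0$, then $G^N(\Gamma)_i=0$. Indeed, both
spaces are cokernels of one matrix over $\mathbb{Z}[a_{iv}]$, and a minor which
is nonzero modulo $2$ is nonzero.
\item[(P3)] Let $\Delta$ be a $\QQ$-homology sphere of dimension $d-1$. Put
$A=G^d(\Delta)$ and $\ell=\theta_{d+1}$. Then $A$ is Gorenstein with socle degree
$d$, and $\dim A_i=h_i$. The map $\ell\colon A_{j-1}\to A_j$ is the transpose of
$\ell\colon A_{d-j}\to A_{d+1-j}$. Its kernel therefore has dimension
$\dim G^{d+1}(\Delta)_{d+1-j}$, and
\[
g_j=\dim G^{d+1}(\Delta)_j-\dim G^{d+1}(\Delta)_{d+1-j}.
\]
\end{enumerate}

We also need two known theorems. Let $L$ be a connected $\FF_2$-homology manifold
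of dimension $e-1\ge1$. Put $A=G^e_{\FF_2}(L)$ and
$B=A/\bigoplus_{i<e}\Soc(A)_i$.
\begin{enumerate}
\item[(F1)] The algebra $B$ is Gorenstein with socle degree $e$. For $i<e$ one has
$\dim\Soc(A)_i=\binom ei\dim\widetilde H_{i-1}(L;\FF_2)$ (Novik and Swartz
\cite{NS}).
\item[(F2)] For $i\le e/2$, multiplication by $\theta_{e+1}^{\,e-2i}$ is a
bijection $B_i\to B_{e-i}$ (\cite{PP} for spheres, \cite{APP,KX} in general).
\end{enumerate}

From now on $\Delta$ is a $\QQ$-homology sphere of dimension $d-1$. A face $\rho$
is \emph{singular} if $\lk\rho$ is not an $\FF_2$-homology sphere. Every subset of
a singular face is singular, so these faces form a subcomplex $\Sing\Delta$.

A face $\rho$ whose link has even dimension $2c\ge2$ is \emph{exceptional} if
\begin{enumerate}
\item[(i)] $\lk\rho$ is not an $\FF_2$-homology manifold, or
\item[(ii)] $H_c(\lk\rho;\FF_2)\ne0$.
\end{enumerate}
No other face is called exceptional. Every exceptional face is singular.

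Fix $j$ with $1\le j\le d/2$, and set
\[
\delta=d+1-2j,\qquad m=d+1-j=\delta+j .
\]
A face with $\delta$ vertices has a link of dimension $2j-2$. Let $\Gamma_j$ be the
subcomplex of $\Delta$ generated by those $m$-element faces all of whose
$\delta$-element subsets are exceptional. If there is no such face, put
$\Gamma_j=\{\emptyset\}$.

\begin{Theorem}\label{main}
The restriction map $G^{d+1}(\Delta)_m\to G^{d+1}(\Gamma_j)_m$ is bijective.
Hence the kernel of $\ell\colon A_{j-1}\to A_j$ has dimension
$\dim G^{d+1}(\Gamma_j)_m$. If this dimension is zero, then $(g_0,\ldots,g_j)$ is
an $M$-sequence.
\end{Theorem}

The proof rests on three lemmas. The first two are standard.

\begin{Lemma}\label{sqfree}
Let $\Gamma'\subset\Gamma$ be complexes and let $i\le N$. The kernel of
$G^N(\Gamma)_i\to G^N(\Gamma')_i$ is spanned by the monomials $x_\sigma$ with
$\sigma\in\Gamma\setminus\Gamma'$ and $|\sigma|=i$.
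\end{Lemma}

\begin{proof}
The kernel is spanned by the monomials $u$ of degree $i$ whose support $\rho$ lies
in $\Gamma\setminus\Gamma'$. Suppose that $x_v^2$ divides $u$. Since
$|\rho|\le N$, some linear combination of the $\theta$'s has coefficient $1$ at
$v$ and coefficient $0$ at the other vertices of $\rho$. Multiplying it by $u/x_v$
expresses $u$ through monomials whose supports strictly contain $\rho$. Each of
these is zero or again has support in $\Gamma\setminus\Gamma'$. Repeating the step,
we reach squarefree monomials.
\end{proof}

\begin{Lemma}\label{link}
Let $\rho\in\Gamma$ with $|\rho|=r\le N$. If $G^{N-r}(\lk\rho)_i=0$, then
$x_\rho\,G^N(\Gamma)_i=0$.
\end{Lemma}

\begin{proof}
Multiplication by $x_\rho$ on $F[\Gamma]$ factors through the face ring of the star
of $\rho$, which is $F[\lk\rho][x_v:v\in\rho]$. Change the basis of the span of the
$\theta$'s so that the first $r$ forms restrict to the identity matrix on $\rho$ and
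the other forms vanish on $\rho$. This change involves only the $a_{iv}$ with
$v\in\rho$. So the last $N-r$ forms have algebraically independent coefficients on
the vertices of $\lk\rho$. The first $r$ forms eliminate the variables indexed by
$\rho$. Thus the face ring of the star modulo the $\theta$'s is $G^{N-r}(\lk\rho)$,
up to an extension of the field.
\end{proof}

\begin{Lemma}\label{good}
If $\rho\in\Delta$ has $\delta$ vertices and is not exceptional, then
$G^{2j}(\lk\rho)_j=0$.
\end{Lemma}

\begin{proof}
Put $L=\lk\rho$. If $j=1$, then $L$ consists of two points and the assertion is
clear. Let $j\ge2$. Then $L$ is a connected $\FF_2$-homology manifold of dimension
$2j-2$, and $H_{j-1}(L;\FF_2)=0$.

Apply (F1) and (F2) with $e=2j-1$. Since $j<e$, (F1) gives $\Soc(A)_j=0$, so that
$A_j=B_j$. By (F2), the map $\theta_{2j}\colon B_{j-1}\to B_j$ is surjective. Hence
$\theta_{2j}\colon A_{j-1}\to A_j$ is surjective, which means that
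$G^{2j}_{\FF_2}(L)_j=0$. Now use (P2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The restriction map is surjective. By Lemma \ref{sqfree}, its kernel is spanned by
the $x_\sigma$ with $\sigma\in\Delta\setminus\Gamma_j$ and $|\sigma|=m$. Such a face
$\sigma$ contains a $\delta$-element face $\rho$ which is not exceptional. Since
$d+1-\delta=2j$, Lemmas \ref{link} and \ref{good} give
\[
x_\sigma\in x_\rho\,G^{d+1}(\Delta)_j=0 .
\]
So the map is bijective, and the statement about the kernel of $\ell$ follows from
(P3).

Suppose that $G^{d+1}(\Delta)_m=0$. By (P1), $G^{d+1}(\Delta)_{d+1-i}=0$ for all
$i\le j$. Then (P3) gives $g_i=\dim G^{d+1}(\Delta)_i$ for all $i\le j$.
\end{proof}

\section{Sparse singularities}
In this section we show that $G^{d+1}(\Gamma_j)_m$ can be nonzero only if the
exceptional faces are densely packed. The following statement about arbitrary
complexes generalizes the familiar bound on the vertex degrees in the support of a
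stress.

\begin{Proposition}\label{dense}
Let $1\le i\le N$ and suppose that $G^N(\Gamma)_i\ne0$. Then $\Gamma$ has a pure
subcomplex $\Gamma'$ of dimension $i-1$ such that
\begin{enumerate}
\item[(a)] $G^N(\Gamma')_i\ne0$;
\item[(b)] every $r$-element face of $\Gamma'$ with $r<i$ lies in at least $N+1-r$
faces of $\Gamma'$ with $r+1$ elements;
\item[(c)] $\Gamma'$ has at least $\binom{N+1}{r}$ faces with $r$ elements, for each
$r\le i$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\Gamma'$ be a minimal subcomplex satisfying (a). By Lemma \ref{sqfree}, deleting
faces that lie in no $i$-element face does not change $G^N(\Gamma')_i$. By (P1),
neither does deleting the faces with more than $i$ elements. So $\Gamma'$ is pure of
dimension $i-1$.

Let $\rho\in\Gamma'$ have $r<i$ elements. We claim that
$G^{N-r}(\lk_{\Gamma'}\rho)_{i-r}\ne0$. For $r=0$ this is (a). Suppose that it fails
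for some $r>0$. By Lemma \ref{link}, $x_\sigma=0$ in $G^N(\Gamma')_i$ for every
$i$-element face $\sigma\supset\rho$. By Lemma \ref{sqfree} we may then delete all
faces containing $\rho$ without losing (a). This contradicts minimality and proves the
claim.

It follows that $G^{N-r}(\lk_{\Gamma'}\rho)_1\ne0$. Hence the link has more than $N-r$
vertices, which is (b). If $\varphi_r$ denotes the number of $r$-element faces, then
(b) gives $(r+1)\varphi_{r+1}\ge(N+1-r)\varphi_r$. Since $\varphi_0=1$, this yields
(c).
\end{proof}

Consider the following conditions on $\Delta$ and $j$, where still $\delta=d+1-2j$.
\begin{enumerate}
\item[(A1)] In every nonempty family of exceptional $\delta$-element faces, some
member has a $(\delta-1)$-element subset that lies in at most $2j+1$ members.
\item[(A2)] There are fewer than $\binom{d+2}{2j+1}$ exceptional $\delta$-element
faces.
\item[(A3)] $\Sing\Delta$ is isomorphic to a subcomplex of an $\FF_2$-homology sphere
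of dimension $a$, where $0\le a\le d-1$ and $4j<2d+1-a$.
\end{enumerate}

\begin{Theorem}\label{sparse}
Let $\Delta$ be a Gorenstein* complex of dimension $d-1$ over an arbitrary field, and
let $1\le j\le d/2$. If one of {\rm(A1)}, {\rm(A2)}, {\rm(A3)} holds, then
$G^{d+1}(\Delta)_{d+1-j}=0$, and $(g_0,\ldots,g_j)$ is an $M$-sequence.
\end{Theorem}

\begin{proof}
By Theorem \ref{main} it is enough to show that $G^{d+1}(\Gamma_j)_m=0$. Suppose not.
Let $\Gamma'\subset\Gamma_j$ be given by Proposition \ref{dense} with $N=d+1$ and
$i=m$. All $\delta$-element faces of $\Gamma'$ are exceptional.

By (b), each $(\delta-1)$-element face of $\Gamma'$ lies in at least
$d+3-\delta=2j+2$ of them. This contradicts (A1).

By (c), their number is at least $\binom{d+2}{\delta}=\binom{d+2}{2j+1}$. This
contradicts (A2).

Now assume (A3), and let $S$ be the sphere. By (F1), (F2) and (P2) we have
$G^{a+2}(S)_i=0$ for $i>(a+1)/2$; for $a=0$ this is clear. The inequality in (A3) says
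that $\delta>(a+1)/2$, and $a+2\le d+1$. Since $\Gamma'$ is pure, its faces with at
most $\delta$ elements belong to $\Sing\Delta$. So (P1) gives
$G^{d+1}(\Gamma')_\delta=0$, and then $G^{d+1}(\Gamma')_m=0$. This contradicts (a).
\end{proof}

For $j=\lfloor d/2\rfloor$ only edges or vertices have to be examined.

\begin{Corollary}\label{full}
Let $\Delta$ be a Gorenstein* complex of dimension $d-1\ge3$ over an arbitrary field.
In each of the following cases $G^{d+1}(\Delta)_{\lceil d/2\rceil+1}=0$, and $\Delta$
satisfies the $g$-theorem.
\begin{enumerate}
\item[(a)] $d$ is odd, and the graph of exceptional edges has no nonempty subgraph of
minimum degree at least $d+1$. This holds in particular if the graph is planar.
\item[(b)] $d$ is even, and the exceptional vertices span fewer than
$\binom{d+2}{d/2+1}$ faces of dimension $d/2$. This holds in particular if there are
at most $d+1$ exceptional vertices, or if they are pairwise nonadjacent.
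\end{enumerate}
\end{Corollary}

\begin{proof}
In case (a) we have $j=(d-1)/2$ and $\delta=2$, and the hypothesis is (A1). Every
nonempty planar graph has a vertex of degree at most $5\le d$.

In case (b) we have $j=d/2$ and $\delta=1$. The facets of $\Gamma_j$ are the faces of
dimension $d/2$ spanned by exceptional vertices. Proposition \ref{dense}(c) shows that
$G^{d+1}(\Gamma_j)_m=0$, and Theorem \ref{main} applies.
\end{proof}

Suppose, for instance, that $\Delta$ has isolated singularities, meaning that no edge
is singular. If $d$ is odd, the $g$-theorem holds. If $d$ is even, (A2) holds for
$j=d/2-1$. Since $g_{d/2}\le\dim G^{d+1}(\Delta)_{d/2}$ by (P3), the only inequality
that can fail is $g_{d/2}\ge0$. It holds when the middle mod $2$ homology of every
vertex link vanishes. Without some such hypothesis we cannot prove it.

For examples with larger singular loci, let $b\ge3$ be odd and $a\ge0$. Let $\Delta$ be
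any triangulation of the join $S^a*\mathbb{R}P^b$, so that $d=a+b+2$. This is a
$\QQ$-homology sphere. Its local mod $2$ homology differs from that of a manifold
exactly along $S^a$, so $\Sing\Delta$ triangulates $S^a$. By (A3), $(g_0,\ldots,g_j)$
is an $M$-sequence whenever $j\le d/2$ and $4j<2d+1-a$. Since $a\le d-5$, this range
always contains every $j\le(d+5)/4$. For $a=2$ it gives the whole $g$-theorem.

\section{Linear balls}
Following \cite{HS}, call a ball \emph{linear} if its Stanley--Reisner ideal has a
linear resolution. Here we allow rational homology balls. The multiplicity of
$K[\Delta]$ is $e(\Delta)=\sum_ih_i$.

We use the following theorem of Murai and Nevo \cite{MN}. Let $\Delta$ be a homology
sphere of dimension $d-1$ with the weak Lefschetz property over a field of
characteristic zero. If $g_q=0$ for some $2\le q\le d/2$, then $\Delta$ is the boundary
of a homology $d$-ball that has no inside face of dimension at most $d-q$.

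\begin{Theorem}\label{mult}
Let $\Delta$ be a Gorenstein* complex on $[n]$ as in Corollary \ref{full}. Let $q$ be
the least size of a nonface, and assume that $2\le q\le d/2$. Then
\[
e(\Delta)\ \ge\ 2\sum_{i=0}^{q-1}\binom{n-d+i-1}{i}
+(d+1-2q)\binom{n-d+q-2}{q-1}.
\]
Equality holds if and only if $\Delta$ is the boundary of a rational homology $d$-ball
on $[n]$ whose Stanley--Reisner ideal has a $q$-linear resolution over $\QQ$.
\end{Theorem}

\begin{proof}
For $i<q$ we have $h_i=h_{d-i}=\binom{n-d+i-1}{i}$. By Corollary \ref{full}, each of
the $d+1-2q$ remaining entries is at least $h_{q-1}$. This gives the inequality.
Moreover $g_i=\dim G^{d+1}(\Delta)_i$ for $i\le d/2$, so $g_q=0$ forces $g_i=0$ for
$q\le i\le d/2$. Hence equality holds exactly when $g_q=0$.

Suppose that $g_q=0$. Then $G^{d+1}(\Delta)_i=0$ for all $i\ge q$. By (P3), the map
$\ell\colon A_{i-1}\to A_i$ is surjective for $i\ge q$ and injective for $i\le d+1-q$.
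So $\Delta$ has the weak Lefschetz property. Let $B$ be the ball given by the theorem
of Murai and Nevo; its vertex set is $[n]$.

The inside faces of $B$ have at least $d+2-q$ vertices. Thus the duality
$h_i(B)=h_{d+1-i}(B,\partial B)$ gives $h_i(B)=0$ for $i\ge q$. Since $\QQ[B]$ is
Cohen--Macaulay, its regularity is at most $q-1$. Every nonface of $B$ is a nonface of
$\Delta$, so $I_B$ has no generator of degree less than $q$. Also $I_B\ne0$, for
otherwise $\Delta$ would be the boundary of a simplex and $q=d+1$. Therefore $I_B$ has
a $q$-linear resolution.

Conversely, let $\Delta=\partial B$, where $I_B$ has a $q$-linear resolution. Then
$h_i(B)=0$ for $i\ge q$. Hence $g_q(\Delta)=h_q(B)-h_{d+1-q}(B)=0$.
\end{proof}

\end{document}
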